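# A short proof of the complete separable extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal proved that the $c_0$-sum of a $C$-uniformly exact sequence of $\lambda$-injective operator spaces has the Complete Separable Extension Property, with constant $C\lambda^2+\lambda+\varepsilon$. We give a short proof of the full theorem, in which only the quotient of the two domain spaces is assumed separable, and we obtain the constant $C\lambda^2+\lambda$. The proof factors through a single matrix algebra and takes one cluster point there. The same method shows that a $c_0$-sum of Banach spaces with the $\lambda$-SEP has the $2\lambda$-SEP, and it shortens the proof of Rosenthal's theorem on the Complete Separable Complementation Property.

*Keywords:* Sobczyk's theorem, injective operator space, uniform exactness, local reflexivity.

Introduction
§1. The Separable Extension Property
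§2. The Complete Separable Extension Property
§3. The Complete Separable Complementation Property
References

## Introduction

This note concerns the following property, introduced by H. Rosenthal in [R].

**Definition.** An operator space $Z$ has the *$\lambda$-Complete Separable Extension Property* ($\lambda$-CSEP) if, whenever $X\subset Y$ are separable operator spaces, each completely bounded $T:X\to Z$ has an extension $\tilde T:Y\to Z$ with $\|\tilde T\|_{cb}\le\lambda\|T\|_{cb}$. If this holds with no separability assumption, $Z$ is *$\lambda$-injective*.

The same wording, for Banach spaces and the operator norm, defines the $\lambda$-SEP and $\lambda$-injective Banach spaces. A. Sobczyk's theorem [So] says that $c_0$ has the 2-SEP. Our goal is its operator space version, Theorem 2.2 of [R], which is stated there with an additional $\varepsilon$ in the constant. Uniform exactness is recalled in Section 2.

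**Main Theorem.** *Let $(Z_n)$ be a $C$-uniformly exact sequence of $\lambda$-injective operator spaces, and let $X\subset Y$ be operator spaces with $Y/X$ separable. Each completely bounded $T:X\to(Z_1\oplus Z_2\oplus\cdots)_{c_0}$ has an extension $\tilde T$ to $Y$ with*
$$\|\tilde T\|_{cb}\le (C\lambda^2+\lambda)\|T\|_{cb}.$$

The coordinates of $T$ extend to maps $U_n:Y\to Z_n$. The problem is to correct these by maps vanishing on $X$, so that they tend to zero pointwise. The proof in [R], which includes a modification due to T. Oikhberg, does this in three stages. It first estimates the corrections asymptotically, at each matrix level, when $Y/X$ is finite-dimensional. It then passes to cb-norms by R. Smith's lemma [Sm]. Finally it constructs, by induction, a double sequence of compatible corrections on an increasing chain of subspaces. A. Arias and Rosenthal [AR] later recovered the principal examples, with constant 2, using $M$-complete approximate identities and a local reflexivity theorem of Ge and Hadwin.

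The closest predecessor of our argument is W. Veech's proof of Sobczyk's theorem [V]. We take two ideas from it: cluster points of the extended maps vanish on $X$, and the corrections should be chosen by nearly minimizing a distance. Rosenthal also uses Veech's argument ([R], Theorems 1.9 and 2.19), under the extra hypothesis that $(U_n)$ is relatively compact in the strong operator topology. That hypothesis generally fails for infinite-dimensional ranges, and has no meaning when the ranges vary.

Our observation is that *compactness is needed for only finitely many vectors at a time, and uniform exactness supplies it*. On a given finite set, $U_n$ agrees with $\beta_n\alpha_nU_n$, where
$$Z_n\xrightarrow{\ \alpha_n\ }M_m\xrightarrow{\ \beta_n\ }Z_n$$
and $m$ does not depend on $n$. The maps $\alpha_nU_n$ have a cluster point $R$, and $\beta_nR$ is the correction. It is already defined on all of $Y$, so no compatibility conditions or induction arise.

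The whole proof of the Main Theorem consists of Lemma 1.3 and the proof of Theorem 2.1. It uses only Tychonoff's theorem and the 1-injectivity of $M_m$.

The remaining results treat the other general principles of [R]. For $c_0$-sums of Banach spaces with the $\lambda$-SEP, the constants listed in [ACCGM] are, up to $\varepsilon$, $\lambda^2+\lambda$ [R], $2\lambda^2$ [JO], $3\lambda^2$ [Ca] and $6\lambda$ [CM]. Section 1 gives $2\lambda$. Uniform finite-dimensional approximation, which we use there, also underlies the lifting theorem of Johnson and Oikhberg [JO]. Section 3 deals with locally reflexive superspaces.

Subspaces are closed, maps are linear, and results of [R] are numbered as in its arXiv version.

## 1. The Separable Extension Property

We write $(Z_n)_{c_0}$ and $(Z_n)_{\ell^\infty}$ for the $c_0$-sum and the $\ell^\infty$-sum. A map $T$ into either has coordinates $T_n$, and $\|T\|=\sup_n\|T_n\|$. For operator spaces, likewise, $\|T\|_{cb}=\sup_n\|T_n\|_{cb}$.

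**Theorem 1.1.** *Let $Z_1,Z_2,\dots$ be $\lambda$-injective Banach spaces, and let $X\subset Y$ be Banach spaces with $Y/X$ separable. Each bounded $T:X\to(Z_n)_{c_0}$ has an extension to $Y$ of norm at most $2\lambda\|T\|$.*

The case $\lambda=1$ contains Theorem 1.1 of [R]. The proof also gives the following permanence property.

**Corollary 1.2.** *If every $Z_n$ has the $\lambda$-SEP, then $(Z_n)_{c_0}$ has the $2\lambda$-SEP.*

All our proofs rest on the next lemma, which is Veech's selection step with the compactness hypothesis removed.

**Lemma 1.3.** *Let $X\subset Y$ and $Z_1,Z_2,\dots$ be Banach spaces with $Y/X$ separable, let $T:X\to(Z_n)_{c_0}$ be bounded, and let $K<\infty$. For each $n$, let $\mathcal E_n$ be a non-empty set of extensions $Y\to Z_n$ of $T_n$, all of norm at most $K$. Assume:*

$(*)$ *For every finite $A\subset Y$, every $\delta>0$ and every infinite $N\subset\mathbb N$, there are $n\in N$ and $S\in\mathcal E_n$ with $\|Sy\|\le\delta$ for all $y\in A$.*

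*Then $T$ has an extension $\tilde T:Y\to(Z_n)_{c_0}$ with $\tilde T_n\in\mathcal E_n$ for all $n$.*

*Proof.* Choose a sequence $y_i\to0$ which, together with $X$, spans a dense subspace of $Y$. Put
$$|S|=\sup_i\|Sy_i\|,\qquad d_n=\inf\{|S|:S\in\mathcal E_n\}.$$
Given $\delta>0$, the set $A=\{y_i:K\|y_i\|>\delta\}$ is finite. If $N=\{n:d_n>\delta\}$ were infinite, $(*)$ would give $n\in N$ and $S\in\mathcal E_n$ with $|S|\le\delta$, which is impossible. Thus $d_n\to0$.

Pick $\tilde T_n\in\mathcal E_n$ with $|\tilde T_n|<d_n+1/n$. These maps are uniformly bounded and tend to zero at every point of $X$ and at every $y_i$. Hence they tend to zero at every point of $Y$. ∎

We shall check $(*)$ by taking cluster points. By Tychonoff's theorem, a bounded sequence $(R_n)_{n\in N}$ of maps from $Y$ into a fixed finite-dimensional space has a cluster point $R$ for pointwise convergence. The map $R$ is linear and inherits any bound on the norms or cb-norms of the $R_n$, since these are closed conditions involving finitely many vectors at a time. Also $Ry=0$ whenever $R_ny\to0$.

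*Proof of Theorem 1.1 and Corollary 1.2.* Assume $\|T\|=1$, and let $\mathcal E_n$ be the non-empty set of all extensions $Y\to Z_n$ of $T_n$ of norm at most $2\lambda$. Embed $Z_n$ isometrically in some $\ell^\infty(\Gamma_n)$. By the Hahn–Banach theorem, $T_n$ extends to a contraction $U_n:Y\to\ell^\infty(\Gamma_n)$.

Let $A,\delta,N$ be as in $(*)$. The points $\big((U_ny)(t)\big)_{y\in A}$, for $n\in\mathbb N$ and $t\in\Gamma_n$, form a bounded subset of $\ell^\infty(A)$. Cut it into finitely many pieces, say $m$, of diameter at most $\delta$. This divides every $\Gamma_n$ into $m$ cells. Let $\alpha_n:\ell^\infty(\Gamma_n)\to\ell^\infty_m$ evaluate at one point of each cell, with value $0$ for an empty cell. Let $\beta_n:\ell^\infty_m\to\ell^\infty(\Gamma_n)$ form the corresponding step function. Both are contractions, and
$$\|U_ny-\beta_n\alpha_nU_ny\|\le\delta\qquad(y\in A).\tag{1.1}$$

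Let $R$ be a cluster point of $(\alpha_nU_n)_{n\in N}$. It is a contraction vanishing on $X$. Choose $n\in N$ with $\|\alpha_nU_ny-Ry\|\le\delta$ for $y\in A$. Then $S'=U_n-\beta_nR$ extends $T_n$ and has norm at most 2. By (1.1), $\|S'y\|\le2\delta$ on $A$.

Finally, extend the inclusion $\overline{T_nX}\to Z_n$ to $P:\overline{S'Y}\to Z_n$ with $\|P\|\le\lambda$. Then $PS'\in\mathcal E_n$ and $\|PS'y\|\le2\lambda\delta$ on $A$. Since $\delta$ is arbitrary, $(*)$ holds and Lemma 1.3 applies.

Maps into $Z_n$ were extended only to $Y$ and to $\overline{S'Y}$. So for separable $Y$ the $\lambda$-SEP suffices. ∎

## 2. The Complete Separable Extension Property

We use the Arveson–Wittstock theorem ([Arv], [Wi]; see [Pi]): *$B(H)$ is 1-injective for every Hilbert space $H$.* The Main Theorem needs only the case of the matrix algebras $M_m$.

**Definition 2.1** ([R]). A sequence $(Z_n)$ of operator spaces is *$C$-uniformly exact* if for each $k$ there is an $m$ with the following property. For every $n$ and every subspace $G\subset Z_n$ with $\dim G\le k$, there is a one-to-one map $\alpha:G\to M_m$ with
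$$\|\alpha\|_{cb}\le1,\qquad\|\alpha^{-1}:\alpha(G)\to G\|_{cb}\le C.$$

In [R] this is phrased by means of the distance $d_{cb}$. The two forms agree, because the infimum defining $d_{cb}$ is attained in finite dimensions.

We prove the Main Theorem in a slightly more precise form.

**Theorem 2.1.** *Let $(Z_n)$ be a $C$-uniformly exact sequence of $\lambda$-injective operator spaces, and put $Z=(Z_n)_{c_0}$. Let $X\subset Y$ be operator spaces with $Y/X$ separable, and let $T:X\to Z$ be completely bounded.*

(a) *$T$ has an extension $\tilde T:Y\to Z$ with $\|\tilde T\|_{cb}\le(C\lambda^2+\lambda)\|T\|_{cb}$.*

(b) *If $U:Y\to(Z_n)_{\ell^\infty}$ is any completely bounded extension of $T$, then $T$ has an extension $\tilde T:Y\to Z$ with $\|U-\tilde T\|_{cb}\le C\lambda\|U\|_{cb}$.*

We record two consequences first. Taking $T$ to be the identity of $Z$, and $U$ the inclusion in (b), gives the following.

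**Corollary 2.2.** *Let $Z$ be as in Theorem 2.1, and let $Y\supset Z$ with $Y/Z$ separable. There is a projection of $Y$ onto $Z$ of cb-norm at most $C\lambda^2+\lambda$. If $Y\subset(Z_n)_{\ell^\infty}$, there is such a projection $P$ with $\|I-P\|_{cb}\le C\lambda$.*

For the second, write $M_{\infty,r}=B(\ell^2_r,\ell^2)$ and $M_{r,\infty}=B(\ell^2,\ell^2_r)$. For $r=1$ these are the column and row spaces $\mathbf C$ and $\mathbf R$.

**Corollary 2.3.** *If $(Z_n)$ is $C$-uniformly exact and every $Z_n$ has the $\lambda$-CSEP, then $(Z_n)_{c_0}$ has the $(C\lambda^2+\lambda)$-CSEP. In particular, as shown in* [AR]*, $c_0(M_{\infty,r}\oplus M_{r,\infty})$ has the 2-CSEP for every $r$.*

*Proof of Theorem 2.1.* Extending each $T_n$ by $\lambda$-injectivity gives a map $U$ with $\|U\|_{cb}\le\lambda\|T\|_{cb}$, so (b) implies (a). To prove (b), assume $\|U\|_{cb}=1$. Let $\mathcal E_n$ be the set of extensions $S:Y\to Z_n$ of $T_n$ with $\|U_n-S\|_{cb}\le C\lambda$. This set contains $U_n$, and its members have norm at most $1+C\lambda$. By Lemma 1.3 it suffices to verify $(*)$. Let $A,\delta,N$ be given.

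The spaces $G_n=\operatorname{span}U_n(A)$ have dimension at most $|A|$, so Definition 2.1 embeds them all in a single $M_m$. Extend each embedding to $Z_n$ by the 1-injectivity of $M_m$, and extend its inverse to $M_m$ by the $\lambda$-injectivity of $Z_n$. We obtain $\alpha_n:Z_n\to M_m$ and $\beta_n:M_m\to Z_n$ with
$$\|\alpha_n\|_{cb}\le1,\qquad\|\beta_n\|_{cb}\le C\lambda,\qquad\beta_n\alpha_nU_ny=U_ny\quad(y\in A).\tag{2.1}$$

Let $R:Y\to M_m$ be a cluster point of the complete contractions $(\alpha_nU_n)_{n\in N}$. Then $\|R\|_{cb}\le1$. Moreover $R$ vanishes on $X$, since $\|\alpha_nU_nx\|\le\|T_nx\|\to0$ for $x\in X$. Therefore $U_n-\beta_nR\in\mathcal E_n$ for every $n$. By (2.1),
$$\|(U_n-\beta_nR)y\|=\|\beta_n(\alpha_nU_ny-Ry)\|\le C\lambda\,\|\alpha_nU_ny-Ry\|\qquad(y\in A).$$
Since $R$ is a cluster point, some $n\in N$ makes the right side at most $\delta$ for all $y\in A$. This is $(*)$. ∎

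*Proof of Corollary 2.3.* In the preceding proof, maps into $Z_n$ were extended only to $Y$ and to $M_m$. For separable $Y$ the $\lambda$-CSEP therefore suffices.

The spaces $M_{\infty,r}$ and $M_{r,\infty}$ are corners of $B(\ell^2)$, hence 1-injective. The ranges of the operators in a $k$-dimensional subspace of $M_{\infty,r}$ span at most $kr$ dimensions, so that subspace embeds completely isometrically in $M_{kr}$. The same holds in $M_{r,\infty}$, using the ranges of the adjoints. Now let $(Z_n)$ alternate between the two spaces, with $C=\lambda=1$. ∎

Proposition 2.15 of [R] weakens the exactness hypothesis, and Lemma 1.3 covers this variant as well. Write $\|u\|_m$ for the norm of $u$ acting entrywise on $m\times m$ matrices. The sequence $(Z_n)$ is *$C$-finite* if for each finite-dimensional operator space $E$ there is an $m$ such that $\|u\|_{cb}\le C\|u\|_m$ for all $n$ and all $u:E\to Z_n$. See [OR] for converse results.

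**Proposition 2.4.** *Theorem 2.1 remains true with "$C$-finite" in place of "$C$-uniformly exact".*

*Proof.* Take $U$ and $\mathcal E_n$ as before, and let $A\subset Y$ be finite. Let $q:Y\to Y/X$ be the quotient map, put $E=\operatorname{span}q(A)$, and choose $\sigma:E\to Y$ with $q\sigma=I_E$. Let $m$ correspond to $E$.

If $e\in M_m(E)$ and $y\in M_m(Y)$ satisfy $qy=e$, then $\sigma e-y\in M_m(X)$. Hence $\limsup_n\|U_n\sigma e\|\le\|y\|$. Taking the infimum over $y$ gives $\limsup_n\|U_n\sigma e\|\le\|e\|$. The maps $U_n\sigma$ are equicontinuous on the compact unit ball of $M_m(E)$, so
$$\limsup_n\|U_n\sigma\|_m\le1.\tag{2.2}$$

Put $t_n=1/\max(1,\|U_n\sigma\|_m)$. Then $t_n\to1$ and $\|t_nU_n\sigma\|_{cb}\le C$. Extend $t_nU_n\sigma$ to $V_n:Y/X\to Z_n$ with $\|V_n\|_{cb}\le C\lambda$. Then $U_n-V_nq\in\mathcal E_n$, and for $y\in A$,
$$(U_n-V_nq)y=U_n(y-\sigma qy)+(1-t_n)U_n\sigma qy\longrightarrow0,$$
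because $y-\sigma qy\in X$. Thus $(*)$ holds. ∎

*Remark.* Estimate (2.2) is essentially Lemma 2.12 of [R], reproved here. The use of a scalar factor to remove $\varepsilon$ is due to Oikhberg; see Remark 2 after the proof of Theorem 1.5 in [R]. Neither is needed for Theorem 2.1.

## 3. The Complete Separable Complementation Property

**Definition 3.1.** An operator space $Y$ is *$C$-locally reflexive* if, for all $\varepsilon>0$ and all finite-dimensional $G\subset Y^{**}$ and $F\subset Y^*$, there is a map $\varphi:G\to Y$ with $\|\varphi\|_{cb}<C+\varepsilon$ and $f(\varphi g)=g(f)$ for $g\in G$, $f\in F$.

As in [R], we use the standard fact that *subspaces of a $C$-locally reflexive operator space are $C$-locally reflexive* (see [ER] and [Pi, Chapter 18]).

**Definition 3.2** ([R]). A separable operator space has the *Complete Separable Complementation Property* (CSCP) if each completely isomorphic copy of it inside a separable locally reflexive operator space is the range of a completely bounded projection.

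**Theorem 3.1.** *Let $Z_1,Z_2,\dots$ be $\lambda$-injective operator spaces, and put $Z=(Z_n)_{c_0}$. Let $Y$ be $C$-locally reflexive, and let $X\subset Y$ with $Y/X$ separable. Let $T$ be a complete isomorphism of $X$ onto $Z$, and put $\gamma=\|T\|_{cb}\|T^{-1}\|_{cb}$. For each $\varepsilon>0$, $T$ has an extension $\tilde T:Y\to Z$ with*
$$\|\tilde T\|_{cb}\le\lambda\big(1+(C+\varepsilon)(1+\gamma\lambda)\big)\|T\|_{cb}.$$

The $Z_n$ need not be separable or reflexive. Since $T^{-1}\tilde T$ is a projection onto $X$, we obtain Theorem 3.1 of [R].

**Corollary 3.2.** *The $c_0$-sum of a sequence of separable $\lambda$-injective operator spaces has the CSCP. In particular $(M_n)_{c_0}$ has the CSCP.*

We first reprove Theorem 3.4 of [R].

**Lemma 3.3.** *Let $Z$ be as in Theorem 3.1, and let $X\subset Y$ be operator spaces with $Y/X$ separable. Suppose that whenever $X\subset Y_0\subset Y$ and $\dim Y_0/X<\infty$, there is a projection $Q$ of $Y_0$ onto $X$ with $\|Q\|_{cb}\le b$. Then each completely bounded $T:X\to Z$ has an extension to $Y$ of cb-norm at most $\lambda b\|T\|_{cb}$.*

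*Proof.* Let $\mathcal E_n$ consist of the extensions of $T_n$ obeying this bound. Given a finite $A\subset Y$, take $Q$ for $Y_0=X+\operatorname{span}A$, and extend $T_nQ$ to $S_n\in\mathcal E_n$. For $y\in A$ we have $S_ny=T_nQy\to0$. So Lemma 1.3 applies. ∎

*Proof of Theorem 3.1.* Let $X\subset Y_0\subset Y$ with $\dim Y_0/X<\infty$. We construct the projection required by Lemma 3.3. Extend $T_n$ to $U_n:Y_0\to Z_n$ with $\|U_n\|_{cb}\le\lambda\|T\|_{cb}$, and define $L_j:Y_0\to Y_0$ by
$$L_jy=y-T^{-1}(U_1y,\dots,U_jy,0,0,\dots).$$
Then $\|L_j\|_{cb}\le1+\gamma\lambda$, and $L_jx\to0$ for $x\in X$. Also $f(L_jy)=f(y)$ for all $f$ in the finite-dimensional space $X^\perp\subset Y_0^*$.

Let $L:Y_0\to Y_0^{**}$ be a cluster point of $(L_j)$ for pointwise weak\* convergence. The balls of the spaces $M_r(Y_0^{**})$ are weak\* closed, so $\|L\|_{cb}\le1+\gamma\lambda$. The map $L$ vanishes on $X$, and so has finite rank. Moreover $(Ly)(f)=f(y)$ for $f\in X^\perp$.

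Apply Definition 3.1 to $Y_0$ with $G=L(Y_0)$ and $F=X^\perp$, and put $Q=I-\varphi L$. Then $Q$ is the identity on $X$. For $y\in Y_0$ we have $f(Qy)=0$ for all $f\in X^\perp$, so $Qy\in X$. Thus $Q$ is a projection onto $X$ with $\|Q\|_{cb}\le1+(C+\varepsilon)(1+\gamma\lambda)$. ∎

*Remarks.* 1. The last paragraph of the proof is a condensed form of Sublemma 3.11 of [R], which adapts an argument of Figiel, Johnson and Tzafriri.

2. For $C=\gamma=\lambda=1$ the constant can be made less than $3+\varepsilon$, compared with $4+\varepsilon$ in Corollary 3.3 of [R]. For general $C$, the remarks following Theorems 3.1 and 3.10 of [R] state a bound that is additive in $C$ and $\gamma\lambda$. We do not claim that bound. The estimate (3.20) actually proved there is a product, as ours is.
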